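# Accidental degeneracy between bright and dark states in all excitation manifolds of an excitonic ring

Claude

*Autonomous unpublished manuscript*

Optical transitions in a ring of identical emitters conserve momentum, so the bright state and the dark states belong to separate ladders of eigenstates. An accidental degeneracy can join these ladders, and with two excitations this is known to happen only for rings of $N=4l+2$ sites. Here we find the exact condition for every ring size $N$ and every excitation number $n$. It is governed by the smallest prime factor $p$ of $N$. We then determine how common the degeneracy is. For fixed $p$, the fraction of the bright ladder that is accidentally degenerate with a dark ladder follows an explicit Poisson law, rising from zero to one at $n\sim N^{1-1/p}$. The proof rests on a rigidity theorem for sparse sums of roots of unity with arbitrarily many terms.

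## I. Introduction

When energies are sums of cosines of rational angles, degeneracy becomes a question of arithmetic. The excitonic ring, a standard model of a light harvesting antenna, is a system in which this arithmetic has optical consequences. Hu, Engel and Kais[1,2] showed that a double-excitation state coupled to the bright state can be degenerate with one coupled to a dark state if and only if $N=4l+2$. Their proof uses the Conway–Jones list of relations among at most four cosines[3], which does not cover higher manifolds.

Several related results are known. Prime lengths have been used to exclude degeneracies and resonances in free-fermion chains[4,5], and zero-energy pairs of modes underlie the loop algebra symmetry of the XX chain[6]. Building on the Lam–Leung theory of vanishing sums[7], Xie, Zhao and Zhao[8] bounded the multiplicity of a sum of a fixed number of cosines. The closest result is due to Xue[9], who proved for odd $N$ that a nonzero sum of a given number $n\le p$ of cosines determines its terms. That theorem stops at the point where degeneracy begins, and the bounds of Ref. [8] keep the number of terms fixed as $N$ grows.

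In this study we first classify all pairs $(N,n)$ that have an accidental degeneracy between the bright and dark ladders, using Xue's theorem for the necessity part at odd $N$. We then let $n$ grow with $N$. We prove that uniqueness of the terms, guaranteed in the worst case only for $n<p$, holds for almost all states of the bright ladder until $n$ reaches the order $N^{1-1/p}$, and we find the limiting law by which it fails. The law holds for even and odd rings with any number of prime factors.

## II. Theory

We consider $N\ge3$ two-level sites with the Hamiltonian

$$H=\omega\sum_{j=1}^N\sigma_j^+\sigma_j^-+S\sum_{j=1}^N\left(e^{i\theta}\sigma_j^+\sigma_{j+1}^-+e^{-i\theta}\sigma_{j+1}^+\sigma_j^-\right)\tag{1}$$

where $S\neq0$ is real and $\sigma^\pm_{N+1}=\sigma^\pm_1$. The model of Ref. [1] has $\theta=0$, and we call it the *real ring*.

After the Jordan–Wigner transformation[10], the $n$-excitation manifold is built from component states $C_z^+=N^{-1/2}\sum_jz^jc_j^\dagger$, with $z$ in the set $\Lambda_n=\{z:z^N=(-1)^{n+1}\}$. Each $n$-element subset $A\subset\Lambda_n$ gives an eigenstate:

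$$|A\rangle=\prod_{z\in A}C_z^+|0\rangle,\qquad E(A)=n\omega+2S\,\mathrm{Re}\left[e^{i\theta}s(A)\right],\qquad s(A)=\sum_{z\in A}z\tag{2}$$

Its momentum is recorded by the $N$th root of unity $P(A)=\prod_{z\in A}z$.

Light acts through $J^+=\sum_j\sigma_j^+$. For $|B|=|A|+1$, the known form factors of the XX chain[11,12] give

$$\langle B|J^+|A\rangle\ne0\quad\Longleftrightarrow\quad P(A)=P(B)\tag{3}$$

as recalled in the Supplementary Information (SI). States with $P=1$ are therefore linked by optical transitions to the single-excitation bright state, and we call them *bright-type*. Every other state is linked to a single-excitation dark state, and we call it *dark-type*. For $n=2$ these are the two categories of Ref. [1]. A level containing both types supports hybrid eigenstates that are optically linked to both the bright state and a dark state.

On the real ring the components $z$ and $z^{-1}$ have equal energies. Reversing a component thus produces a degeneracy that would occur for any even dispersion relation, and we do not count it as accidental. To exclude it we define the *pattern* of $A$ as the multiset $X_A=A+A^{-1}$, which records how many excitations occupy each component energy.

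We also treat the *twisted ring*, in which $\theta$ avoids the finitely many values where two states of one manifold with different $s(A)$ cross. The twist lifts the degeneracy between $z$ and $z^{-1}$, and here we put $X_A=A$. On either ring, two states of one manifold are *accidental partners* if

$$s(X_A)=s(X_B),\qquad X_A\ne X_B\tag{4}$$

On the twisted ring this includes every degeneracy within a manifold. On the real ring with $n=2$ it includes every degeneracy between the two types, because a bright-type state $\{z,z^{-1}\}$ is the only state with its pattern.

Let $p$ be the smallest prime factor of $N$. Our first result is the complete existence condition.

**Theorem 1.** *The $n$-excitation manifold contains a bright-type state with a dark-type accidental partner if and only if*

$$\nu\le n\le N-\nu,\qquad \nu=\begin{cases}3&\text{if }4\mid N\\ p&\text{otherwise}\end{cases}\tag{5}$$

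*with one exception: the real ring with $N=9$ has no such pair for $n=4,5$.*

Setting $n=2$ returns the rule $N=4l+2$. Table 1 shows further cases.

| $N$ | 4 or prime | 6 | 8 | 9 | 10 | 12 | 15 | 25 |
|---|---|---|---|---|---|---|---|---|
| $n$ | none | 2–4 | 3–5 | 3, 6 | 2–8 | 3–9 | 3–12 | 5–20 |

*Table 1. Manifolds of the real ring with an accidental degeneracy between the two types, from Theorem 1.*

If reversals of components are counted as well, the real ring has a degeneracy between the two types exactly when $3\le n\le N-3$, or when $N=4l+2$ and $n\in\{2,N-2\}$ (see the SI).

The mechanism is visible on the complex plane. Write $\mu_d$ for the group of $d$th roots of unity. The set $\Lambda_n$ splits into $N/p$ regular $p$-gons $u\mu_p$. All of them have sum zero, but their products $\pm u^p$ are all different. Moving $p$ excitations from a full polygon to an empty one therefore keeps the energy and changes the momentum. Ref. [1] traced the two-excitation degeneracy to the absence of a fourfold rotation. Equation (5) shows that for $N\geq 8$ a fourfold rotation only postpones the degeneracy by one excitation.

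Existence does not tell us how many states take part. Let $F(N,n)$ be the fraction of bright-type states $|A\rangle$ that have a dark-type accidental partner. Particle–hole symmetry gives $F(N,n)=F(N,N-n)$, so in the next two theorems we let $N\to\infty$ and $n\to\infty$ with $n\le N/2$.

**Theorem 2.** *If $p$ is held fixed, then*

$$F(N,n)=1-e^{-\lambda}+o(1),\qquad \lambda=\frac{b\,\gamma^{p-1}}{p}\,\frac{n^p}{N^{p-1}}\tag{6}$$

*Here $\gamma=2$ for the real ring and $\gamma=1$ for the twisted ring, while $b=3$ if $6\mid N$ and $b=1$ otherwise. With no restriction on $p$, and for any fixed $\epsilon>0$, we have $F\to0$ if $n\le N^{1-1/p-\epsilon}$ and $F\to1$ if $n\ge N^{1-1/p+\epsilon}$.*

For the rings of Ref. [1], the fraction is asymptotically $1-e^{-n^2/N}$, or $1-e^{-3n^2/N}$ when $3\mid N$. The factor 3 comes from a second process: two components $120^\circ$ apart merge into one, while a third splits into two.

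The main difficulty is the upper bound on $F$. A partner may differ from $A$ in any number of components, and no classification of long relations among roots of unity is available. We avoid the classification by dividing $\Lambda_n$ into cells of bounded size. For a sparse pattern, we prove that any rearrangement that changes the sums in individual cells requires more excitations than it releases. Degeneracy is then decided one cell at a time.

At finite filling, the degeneracy can be typical even when $p$ grows with $N$.

**Theorem 3.** *If $n/N\to\rho_0\in(0,\tfrac12]$ and $p\le(1-\epsilon)\ln N/\ln(1/\rho_0)$ for a fixed $\epsilon>0$, then $F\to1$. At any filling, $F\to0$ if*

$$\left(1-\frac{\varphi(N)}{N}\right)\ln N\to0\tag{7}$$

*where $\varphi$ is Euler's function. In particular, $F\to0$ if $p\ge(\ln N)^2$.*

When $N$ has a bounded number of distinct prime factors, condition (7) is equivalent to $p/\ln N\to\infty$. For such rings the change of behavior at finite filling occurs at $p$ of order $\ln N$.

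Finally, consider weak disorder in the site energies and coupling strengths. On the twisted ring, every degenerate level of every manifold remains unsplit to first order in both (see the SI).

## III. Conclusion

We have extended the $N=4l+2$ rule to an exact condition for all excitation manifolds. Every composite ring except $N=4$ has an accidental degeneracy between bright-type and dark-type states, and no prime ring has one. For fixed $p$, the degeneracy first appears at $\nu$ excitations and becomes typical at about $N^{1-1/p}$ excitations, following the law (6). These results concern the spectrum and selection rules of the nearest-neighbor model, and we have not calculated transfer rates. At finite filling, the precise location of the transition between $p\sim\ln N$ and $p\sim(\ln N)^2$ remains open.

# Supplementary information

Section 1 recalls the selection rule, and Section 2 proves Theorem 1. Section 3 proves the rigidity theorem, which Section 4 uses to obtain Theorem 2. Section 5 proves Theorem 3, and Section 6 treats disorder. Sizes and sums of multisets always include multiplicity.

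## 1. The selection rule

This calculation follows Refs. [11,12]. The state $|A\rangle$ is an eigenvector of the one-site translation with eigenvalue $P(A)^{-1}$. Hence

$$\langle B|J^+|A\rangle=N\,\delta_{P(A),P(B)}\,\langle B|c_1^\dagger|A\rangle\tag{S1}$$

The last factor is a determinant with rows labeled by $w\in B$. Its first column is $N^{-1/2}/w$. Since $(z/w)^N=-1$, the column for $z\in A$ is

$$\frac1N\sum_{j=1}^N(z/w)^j=\frac{2z}{N(w-z)}$$

Up to nonzero factors, this is the Cauchy determinant of the disjoint sets $B$ and $\{0\}\cup A$. It is nonzero, which gives equation (3).

For $1\le n\le N-1$, the sums of $n$ distinct integers from $\{0,\dots,N-1\}$ take $n(N-n)+1\ge N$ consecutive values. Every momentum therefore occurs in each of these manifolds, and a chain of allowed transitions links $|A\rangle$ to the single-excitation state $z=P(A)$.

## 2. Formal proof for the existence condition

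We use the following result, the small-weight Fourier rigidity theorem of Xue[9]:

> *Let $N$ be odd with smallest prime factor $p$, and let $X,Y$ be multisets in $\mu_N$ with $s(X)=s(Y)\ne0$. Then $X=Y$ if either (a) $|X|,|Y|\le p$, or (b) both multisets are invariant under inversion and $|X|=|Y|\le2p$.*

**Reductions.** The map $A\mapsto A'=-(\Lambda_n\setminus A)$ is a bijection from the $n$-excitation states to the $(N-n)$-excitation states. The elements of $\Lambda_n$ have sum zero and product $(-1)^{N+n}$, so $s(A')=s(A)$ and $P(A')=P(A)^{-1}$. The map also preserves equality of patterns. We may therefore assume $n\le N/2$.

If $N$ is odd and $n$ is even, replacing $A$ by $-A$ preserves $P$ and relation (4). For odd $N$ we may thus always work in $\mu_N$.

**Necessity.** There are no accidental partners for $n\le1$, which settles $N\equiv2\pmod4$.

Let $N$ be odd, $n<p$ and $s(X_A)=s(X_B)$. If this sum is zero, add $\gamma$ copies of 1 to both patterns. Statement (a) for the twisted ring, or (b) for the real ring, then gives $X_A=X_B$.

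Let $4\mid N$ and $n=2$, and let $A=\{z,z^{-1}\}$ be bright-type. On either ring, a partner $\{u,v\}$ satisfies

$$2z+2z^{-1}=u+u^{-1}+v+v^{-1}\tag{S2}$$

Let $M$ be the odd part of $N$. Representatives of the cosets of $\mu_{2M}$ in $\mu_{2N}$ are linearly independent over $\mathbb Q(\mu_{2M})$, because the index equals the degree of the field extension. Equation (S2) therefore holds separately in each coset.

Every element of $\Lambda_2$ has order divisible by 8, so it lies in a different coset from its inverse. In the coset of $z$, equation (S2) then expresses $2z$ as a sum of at most two unit complex numbers, and both must equal $z$. Hence $\{u,v\}=A$, a contradiction.

**Sufficiency for even $N$.** Here the polygons are the pairs $\{z,-z\}$. It suffices to find a bright-type state with a full pair $W$ and two empty pairs. One of the empty pairs differs from $W^{-1}$, and moving the two excitations there changes both the pattern and the momentum.

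The number of empty pairs exceeds the number of full pairs by $N/2-n$. It is thus enough to have two full pairs, or one full pair with $n<N/2$. With $\zeta=e^{2\pi i/N}$, we choose:

- for $n=2$ and $N=4l+2\ge6$, the set $\{i,-i\}$;
- for $n=3$ and $N\ge8$, the set $\{\zeta,-\zeta,-\zeta^{-2}\}$;
- for even $n\ge4$, the four points $\pm e^{\pm i\pi/N}$, completed by pairs $\{z,z^{-1}\}$;
- for odd $n\ge5$, the five points $1,\pm\zeta^{\pm1}$, completed by pairs $\{z,z^{-1}\}$.

The only remaining case is $N=6$, $n=3$, where $A=\mu_3$ and $B=-\mu_3$ work.

**Sufficiency for odd $N$.** Write $N=pM$. Since $p\le n\le N/2$, we have $M>1$ and hence $M\ge p$. Label the components by their exponents in $\mathbb Z_N$, so that bright-type means exponent sum zero. The polygon $W_c=c+M\mathbb Z_N$ has exponent sum $pc$. First suppose $M\ge5$.

For odd $n$, let $A$ consist of $W_0$ and pairs $\pm x$ from outside $W_0\cup W_1\cup W_{-1}$. This is possible because $n\le N-2p$. Replacing $W_0$ by $W_1$ gives a dark-type partner.

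For $n=p+1$, let $A=W_1\cup\{-p\}$. The union is disjoint, because the odd number $M\ge p$ cannot divide $p+1$. Replace $W_1$ by any $W_c$ with $c\not\equiv1,-1,-p\pmod M$. The pattern changes, and the exponent sum becomes $p(c-1)\ne0$.

For even $n\ge p+3$, put $T=\{-2,-2-M,4+M\}$. These three elements are distinct, have sum zero, and avoid $W_0\cup W_1$. Let $A$ consist of $W_0$, $T$, and pairs $\pm x$ from outside $W_0\cup W_1\cup W_{-1}\cup T\cup(-T)$. Replacing $W_0$ by $W_1$ gives a dark-type partner. There are enough pairs if $n\le N-2p-3$, and this follows from $n\le(N-1)/2$ when $N\ge4p+5$. The only other case is $N=15$, $n=6$, where the inequality also holds.

If $M=3$, then $N=9$. For $n=3$ take $W_0$ and $W_1$. For $n=4$ on the twisted ring take $W_1\cup\{6\}$ and $W_2\cup\{6\}$.

**The exception.** Consider accidental partners on the real ring with $N=9$ and $n=4$. The minimal polynomial of $e^{2\pi i/9}$ is $1+x^3+x^6$, so $X_A-X_B$ is constant on each $W_c$. It is also symmetric under inversion, has total zero, and has entries of modulus at most 2. Hence it equals $\pm(2W_0-W_1-W_2)$.

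One of the two states is therefore $W_0\cup\{y\}$ with $3\nmid y$, which is dark-type. The other contains $\pm y$ and one element from each of the remaining two pairs among $\pm1,\pm2,\pm4$. Its exponent sum is nonzero, so it is dark-type too. This proves Theorem 1, QED.

**Counting reversals.** For $n\le2$, reversals add no degeneracy between the two types. For $3\le n\le N/2$ and even $N$, Theorem 1 already supplies one. For $3\le n\le N/2$ and odd $N$, start with $\{1,2,-3\}$, add 0 if $n$ is even, and complete the set with pairs $\pm4,\pm5,\dots$. Changing $1$ to $-1$ turns this bright-type state into a dark-type state of the same energy.

## 3. Rigidity of sparse sums of roots of unity

Call a multiset $X$ in $\Lambda_n$ *rigid* if no other multiset $Y$ in $\Lambda_n$ has $|Y|\le|X|$ and $s(Y)=s(X)$. A state with a rigid pattern has no accidental partner. Rigidity is unaffected by a common rotation, so in the two proofs below we identify $\Lambda_n$ with $\mu_N$.

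Call a set *special* if it is a $p$-gon or, when $6\mid N$, a pair whose ratio is a primitive cube root of unity. There are $bN/p$ special sets, each of size $p$.

> *Proposition 1: A multiset with at most $p$ elements is rigid unless it is special.*

Proof: The empty multiset and single points are rigid. Let $p=2$. A nonzero sum of two unit complex numbers determines them. A pair can thus fail to be rigid only if its sum has modulus 0 or 1, and such a pair is special.

Let $p$ be odd. If $s(X)\ne0$, statement (a) applies. Suppose $s(X)=0$ with $X$ nonempty. For $1\le j<p$ the map $z\mapsto z^j$ extends to a Galois automorphism, so the first $p-1$ power sums of $X$ vanish. Pad $X$ with zeros to $p$ numbers. By Newton's identities these are the roots of $x^p-c$ for some $c$, and $c\neq0$ because $X$ is nonempty. Hence $X$ is a $p$-gon, QED.

We now remove the restriction on size. Write the product of the distinct prime factors of $N$ as $DR$, and call the cosets of $\mu_D$ *cells*. For distinct cells $x,y$, let $d(x,y)$ be the order of $x/y$ in $\mu_N/\mu_D$, and set

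$$w(x,y)=\begin{cases}1/\varphi(d(x,y))&\text{if }d(x,y)\mid R\\0&\text{otherwise}\end{cases}\tag{S3}$$

Write $X_x$ for the part of $X$ in the cell $x$, and $\mathcal O$ for the set of cells occupied by $X$.

> *Proposition 2: Suppose that every $X_x$ is rigid and has at most $k$ elements, and that*
> $$\delta=\max_y\sum_{x\in\mathcal O,\ x\ne y}w(x,y)<\frac1{k+1}\tag{S4}$$
> *where $y$ runs over all cells. Then $X$ is rigid.*

The proof combines the standard box identity for cyclotomic relations (see Ref. [13]) with a counting argument of the kind used for expander codes[14].

Proof: Let $s(Y)=s(X)$ and $|Y|\le|X|$. Put $G(x)=s(X_x)-s(Y_x)$, and let $U$ be the set of cells with $G(x)\ne0$. We first show that

$$\sum_{y\in U,\ y\ne x}w(x,y)\ge1\qquad\text{for every }x\in U\tag{S5}$$

Representatives of the cosets of $\mu_{DR}$ in $\mu_N$ are linearly independent over $\mathbb Q(\mu_{DR})$, because $\varphi(N)/\varphi(DR)=N/(DR)$. Hence $G$ sums to zero on each coset $a\mu_{DR}$. The cells in this coset are $au\mu_D$ with $u\in\mu_R$. On such a cell $G=au\,g(u)$, where $g(u)$ lies in $K=\mathbb Q(\mu_D)$. Thus

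$$\sum_{u\in\mu_R}g(u)\,u=0\tag{S6}$$

Write $u=\prod_ru_r$ with $u_r\in\mu_r$, where $r$ runs over the primes dividing $R$. Since $D$ and $R$ are coprime, $K(\mu_R)$ is the tensor product over $K$ of the fields $K(\mu_r)$. Moreover, the only $K$-linear relation among the $r$th roots of unity is that their sum vanishes.

Fix $u$ with $g(u)\neq0$, and choose $v_r\in\mu_r\setminus\{u_r\}$ for each $r$. There is then a $K$-linear functional on $K(\mu_r)$ that sends $u_r$ to $1$, $v_r$ to $-1$, and the other $r$th roots to zero. Applying the tensor product of these functionals to (S6) gives

$$\sum_I(-1)^{|I|}g(u^I)=0$$

Here $I$ runs over all sets of primes dividing $R$, and $u^I$ is obtained from $u$ by changing $u_r$ to $v_r$ for $r\in I$. Consequently $g(u^I)\ne0$ for at least one nonempty $I$.

Now choose the $v_r$ independently and uniformly. Then $u^I/u$ is uniform among the $\varphi(d)$ elements of order $d=\prod_{r\in I}r$. The expected number of nonempty $I$ with $g(u^I)\ne0$ is therefore the left side of (S5). This proves (S5).

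Summing (S5) over $x\in U\cap\mathcal O$ and exchanging the sums gives $|U\cap\mathcal O|\le\delta|U|$. We now compare $|Y_x|$ with $|X_x|$ in three kinds of cells:

- In $U\setminus\mathcal O$, the part $X_x$ is empty and $Y_x$ is not, so $|Y_x|-|X_x|\ge1$.
- In $U\cap\mathcal O$, we have $|Y_x|-|X_x|\ge-k$.
- Outside $U$, rigidity of $X_x$ gives $|Y_x|\ge|X_x|$, with equality only if $Y_x=X_x$.

Adding these inequalities,

$$0\ge|Y|-|X|\ge\big(1-(k+1)\delta\big)|U|$$

By (S4), $U$ is empty. Every cell is then of the third kind and has equality, so $Y=X$, QED.

## 4. Formal proof for the limit law

Let $A$ be a uniformly random bright-type state and put $\rho=n/N$. Throughout, $N,n\to\infty$ with $n\le N/2$, and "with high probability" means with probability tending to one. We first show that the momentum constraint has a negligible effect on any fixed number of components.

> *Proposition 3: The number of bright-type states is $(1+o(1))\binom Nn/N$. For fixed $t$, uniformly over $t$-element sets $T\subset\Lambda_n$, we have $\Pr(T\subset A)=(1+o(1))\rho^t$.*

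Proof: Put $m=n-t$. By orthogonality of characters, the number of bright-type states containing $T$ is

$$\frac1N\sum_{j=0}^{N-1}P(T)^j\,[x^m]\prod_{z\in\Lambda_n\setminus T}(1+xz^j)$$

where $[x^m]$ extracts the coefficient of $x^m$. The coefficient for $j=0$ is $\binom{N-t}m\ge N^{-t}\binom Nm$.

For $j\ne0$, let $d=N/\gcd(j,N)\ge2$. The product over all of $\Lambda_n$ is $(1+cx^d)^{N/d}$ with $|c|=1$. Divide it by the $t$ factors belonging to $T$, expanding their reciprocals as geometric series. The coefficient of $x^m$ then has modulus at most

$$(m+1)^t\max_{i\le m/d}\binom{N/d}{i}\le N^t\binom Nm^{1/2}$$

where we used $\binom{N/d}i^d\le\binom N{di}\le\binom Nm$.

The total relative error is at most $N^{2t+1}\binom Nm^{-1/2}$, which tends to zero because $m\to\infty$ and $m\le N/2$. The count is therefore $(1+o(1))\binom{N-t}{n-t}/N$. The case $t=0$ gives the first claim, and dividing by it gives the second, QED.

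Applying Markov's inequality to the number of $t$-element subsets of $A\cap V$, we obtain for any set $V$, any fixed $t$ and any $h\ge t$:

$$\Pr(|A\cap V|\ge h)=O\big((|V|\rho/h)^t\big)\tag{S7}$$

**Step 1: typical patterns are sparse.** Fix an integer $k\ge2$ and suppose $\rho=O(N^{-1/k})$. Put $L=8k(k+1)$, and let $D$ be the product of the primes up to $L$ that divide $N$. The cells then have bounded size. We claim that with high probability each cell holds at most $k$ elements of $X_A$ and (S4) holds.

The cells fixed by inversion contain at most $2D$ points, so with high probability they are empty. Any other cell holds more than $k$ elements of $X_A$ only if it and its inverse together hold more than $k$ elements of $A$. By (S7), the probability that this happens anywhere is $O(N\rho^{k+1})=o(1)$.

To bound $\delta$, put $\eta=1/(4k)$ and split the sum in (S4) at $d(x,y)=N^\eta$.

For a given $y$, the cells with $d(x,y)\le N^\eta$ and their inverses contain at most $2DN^{2\eta}$ points. By (S7) they hold at least $2k+1$ elements of $A$ with probability $O(N^{-(2k+1)/(2k)})=o(1/N)$. Hence, with high probability, at most $4k$ of these cells are occupied, simultaneously for all $y$. Each has weight at most $1/L$, because all primes dividing $R$ exceed $L$. Their total contribution is at most $4k/L=1/(2k+2)$.

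For a divisor $d>N^\eta$ of $R$, the cells with $d(x,y)=d$ and their inverses contain at most $2Dd$ points. Use (S7) with $h=dN^{-\eta/2}$ and $t=3k$. The resulting probability is $O(N^{-21/8})$, and there are at most $N^2$ choices of $(y,d)$. With high probability these cells therefore contribute, for every $y$, at most

$$\sum_{d\mid R}\frac{2dN^{-\eta/2}}{\varphi(d)}\le2\tau(N)^2N^{-\eta/2}=o(1)$$

Here $\tau(N)=N^{o(1)}$ is the number of divisors of $N$, and we used $d/\varphi(d)\le\tau(d)$. This proves the claim.

**Step 2: a polygon gives a partner.** In Steps 2–4, $p$ is fixed. By Proposition 3 and inclusion–exclusion, a given $p$-gon misses $A$ with probability $(1-\rho)^p+o(1)$. Two given $p$-gons both miss $A$ with probability $(1-\rho)^{2p}+o(1)$. Since $\rho\le1/2$, Chebyshev's inequality shows that with high probability at least four $p$-gons miss $A$.

Suppose that this holds and that some $T\subset A$ has $X_T=X_W$ for a $p$-gon $W$. Distinct $p$-gons have distinct products. One of the four empty polygons, $W'$, therefore satisfies $W'\ne W,W^{-1}$ and $P(W')\ne P(T)$. Then $(A\setminus T)\cup W'$ is a dark-type accidental partner.

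To prove (6), we may pass to a subsequence on which $b$ is constant and $\lambda$ has a limit in $[0,\infty]$.

**Step 3: the case $\lambda\to\infty$.** The number of $p$-gons contained in $A$ has mean $(1+o(1))N\rho^p/p\to\infty$. The polygons are disjoint, so by Proposition 3 the second moment is asymptotic to the square of the mean. With high probability $A$ contains a polygon, and Step 2 gives $F\to1$.

**Step 4: the case of bounded $\lambda$.** Step 1 now applies with $k=p$. Each special set lies inside one cell, since $p\mid D$, and $6\mid D$ whenever $6\mid N$.

Let $\mathcal T$ be the family of $p$-element sets $T$ such that $X_T=X_W$ for a special set $W$ outside the cells fixed by inversion. On the twisted ring, $T=W$. On the real ring, each pair $\{W,W^{-1}\}$ gives $2^p$ sets $T$, since each component may be reversed independently. Therefore

$$|\mathcal T|=\frac{b\gamma^{p-1}N}{p}+O(1),\qquad|\mathcal T|\rho^p=\lambda+o(1)$$

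Let $Z$ count the members of $\mathcal T$ contained in $A$. Each member meets only boundedly many others. By Proposition 3, tuples of disjoint members contribute $\lambda^j+o(1)$ to the $j$th factorial moment of $Z$. Any other tuple contains a connected cluster of overlapping members. Such a cluster has $O(N)$ placements and covers at least $p+1$ points, so it contributes a factor $O(N\rho^{p+1})=o(1)$, while each remaining cluster contributes $O(1)$. Thus $Z$ is asymptotically Poisson, and

$$\Pr(Z=0)=e^{-\lambda}+o(1)\tag{S8}$$

Assume that the high-probability events of Steps 1 and 2 hold. If $Z=0$, the part of $X_A$ in each cell is rigid by Proposition 1. Proposition 2 then shows that $A$ has no accidental partner of either type. If $Z>0$ because of a polygon, Step 2 gives a dark-type partner.

The remaining possibility is that $6\mid N$ and some $T\subset A$ has the pattern of $\{z,\xi z\}$, where $\xi=e^{2\pi i/3}$. The point $v=z+\xi z=-\xi^2z$ lies in the cell of $z$. That cell holds at most two elements of $X_A$, so $v\notin X_A$.

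The expected number of elements of $A$ that share a cell with another element of $X_A$ is $O(N\rho^2+\rho)=O(1)$. Since $n\to\infty$, with high probability at least two elements $u\in A$ are alone in their cells. For either choice of $u$, put

$$B=\big(A\setminus(T\cup\{u\})\big)\cup\{v,-\xi u,-\xi^2u\}$$

This set has $n$ elements, and $s(X_B)=s(X_A)$ because $-\xi u-\xi^2u=u$. Its pattern differs from $X_A$ because it contains $v$. Finally, $P(B)=uv/P(T)$ differs from 1 for at least one of the two choices.

We conclude that $F=\Pr(Z>0)+o(1)$, and (S8) gives equation (6).

**Step 5: unrestricted $p$.** Pass to a subsequence on which $p$ is constant or tends to infinity. In the first case the last statement of Theorem 2 follows from (6). In the second, the range $N^{1-1/p+\epsilon}\le n\le N/2$ is eventually empty. For $n\le N^{1-1/p-\epsilon}$, apply Step 1 with a fixed integer $k\ge\max(2,1/\epsilon)$. Eventually $k<p$, so Propositions 1 and 2 make $X_A$ rigid with high probability. This proves Theorem 2, QED.

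## 5. Formal proof for finite filling

In this section we include each point of $\Lambda_n$ in $A$ independently with probability $\rho=n/N$. The most likely size of $A$ is $n$. By Proposition 3, $A$ has size $n$ and is bright-type with probability at least $(1+o(1))/(N(N+1))$. Conditioned on this event, $A$ is uniform. It therefore suffices to bound each failure probability by $o(N^{-2})$.

Under the first hypothesis of Theorem 3, the numbers of full and of empty $p$-gons are binomial variables. For large $N$, both have mean at least $N\rho^p/p\ge N^{\epsilon/2}$. By the Chernoff bound, both are at least four except with probability $o(N^{-2})$. The exchange in Step 2 then gives $F\to1$.

For the second statement we use a dual certificate, as in compressed sensing[15]. Regard patterns as functions on $\Lambda_n$. Let $Q$ be the orthogonal projector onto the real span of the integer vectors $f$ with $\sum_zf(z)z=0$. This space has dimension $N-\varphi(N)$ and is invariant under rotation by $\mu_N$. Hence

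$$\sum_yQ_{zy}^2=Q_{zz}=\beta,\qquad\beta=1-\varphi(N)/N$$

Each coordinate of $Q(X_A-\gamma\rho)$ is a linear combination of independent centered indicators, whose squared coefficients sum to at most $4\beta$. Hoeffding's inequality gives

$$\|Q(X_A-\gamma\rho)\|_\infty\le1/10\tag{S9}$$

except with probability at most $2Ne^{-1/(200\beta)}$.

Let $V$ be the set where $X_A$ equals $0$ or $\gamma$, and let $\Pi$ be the coordinate projector onto its complement. On the twisted ring, $\Pi=0$. On the real ring, $Q\Pi Q$ is a sum of independent positive semidefinite matrices, one for each pair $\{z,z^{-1}\}$ with $z\neq\pm1$. Each has norm at most $2\beta$, and the mean of the sum has norm at most $2\rho(1-\rho)\le1/2$.

We use the matrix Chernoff inequality[16] in the following form. If independent positive semidefinite $N\times N$ matrices have norm at most $a$, and the mean of their sum has norm at most $1/2$, then the sum has norm above $3/4$ with probability at most $Ne^{-c/a}$, for an absolute constant $c>0$. Thus

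$$\|Q\Pi Q\|\le3/4\tag{S10}$$

except with probability at most $Ne^{-c/(2\beta)}$. Under condition (7), both failure probabilities are $o(N^{-2})$.

Assume (S9) and (S10). Let $B$ satisfy $|B|=|A|$ and $s(X_B)=s(X_A)$, and put $f=X_A-X_B$. Then $Qf=f$, $\sum_zf(z)=0$, and the entries of $f$ are integers of modulus at most $\gamma$. By (S10),

$$\gamma\sum_{z\in V}|f(z)|\ge\sum_{z\in V}f(z)^2\ge\tfrac14\|f\|_2^2\ge\tfrac14\|f\|_1$$

We have $f\ge0$ where $X_A=\gamma$, and $f\le0$ where $X_A=0$. Outside $V$ we have $X_A=\gamma/2$. Therefore

$$\tfrac18\|f\|_1\le\frac\gamma2\sum_{z\in V}|f(z)|=\langle X_A-\tfrac\gamma2,f\rangle=\langle Q(X_A-\gamma\rho),f\rangle\le\tfrac1{10}\|f\|_1$$

This forces $f=0$, so $A$ has no accidental partner.

Finally, $\beta$ is at most the sum of $1/r$ over the primes $r$ dividing $N$, which is at most $\ln N/(p\ln p)$. Hence $p\ge(\ln N)^2$ implies (7). This proves Theorem 3, QED.

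## 6. First-order treatment of disorder

Change the site energies of the twisted ring by $\Delta\omega_j$ and the coupling strengths by real amounts $\Delta S_j$. Within a fixed manifold, this perturbation is a one-body fermion operator. Its off-diagonal elements connect only sets that differ in exactly one component. Such sets have different sums $s$, so they never belong to the same level.

The diagonal element in the state $|A\rangle$ is

$$n\,\overline{\Delta\omega}+2\,\overline{\Delta S}\;\mathrm{Re}\left[e^{i\theta}s(A)\right]\tag{S11}$$

where the bars denote averages over the ring. This value is the same for all states of a level. The perturbation restricted to any level is thus a multiple of the identity, and no level splits at first order.
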